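\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\SL}{SL}

\title[Triple Correlation Sums below the Fourth Root]{Triple Correlation Sums of
Cusp Form Coefficients below the Fourth Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

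\begin{abstract}
We prove a power saving for
$\sum_{n\le X}\sum_{h\le H}\lambda_1(n-h)\lambda_2(n)\lambda_3(n+h)$, where the
$\lambda_i$ are normalized coefficients of holomorphic cusp forms, as soon as
$H\ge X^{1/4-\delta}$ for some $\delta>0$. Two of the three factors may be
replaced by arbitrary sequences of size $n^{o(1)}$. This follows from Fourier
uniformity of cusp form coefficients, with a power saving, in almost all
intervals of length $X^{1/4-\delta}$. Theta series create a barrier at the
exponent $1/4$, and we pass it by proving an inverse theorem for the uncertainty
principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $F(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}e(nz)$ be a holomorphic cusp form of
integral weight $k$ on $\Gamma_1(N)$, where $e(z)=e^{2\pi iz}$. Binary
correlation sums of the coefficients $\lambda(n)$ admit a power saving for every
fixed nonzero shift. No such estimate is known for
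\[
  \sum_{n\le X}\lambda(n-h)\lambda(n)\lambda(n+h),
\]
and the corresponding asymptotic for the divisor function $d(n)$ is a well-known
open problem. One therefore averages over the shift and studies
\[
  \mathcal{T}(X,H)=\sum_{1\le n\le X}\ \sum_{1\le h\le H}g_1(n-h)g_2(n)g_3(n+h),
\]
with all sequences extended by zero to $n\le0$. For cusp form coefficients the
trivial bound is $X^{1+\epsilon}H$. Progress towards a fixed shift is measured
by how small $H$ may be taken while still saving a power of $X$.

Blomer~\cite{Blo17} used spectral theory to save a power for
$H\ge X^{1/3+\epsilon}$ in smoothed sums with $g_1=g_3=d$. For cusp forms,
Lin~\cite{Lin18} reached $H\ge X^{2/3+\epsilon}$ and Singh~\cite{Sin18} reached
$H\ge X^{1/2+\epsilon}$. L\"u and Xi~\cite{LX18} and Kim~\cite{Kim26} treated
more general sequences by the circle method. The smallest exponent that we have
seen stated is $3/10$, in a preprint of L\"u~\cite{Lu17}. At the other end of
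the range, Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW} continued a double
Dirichlet series and obtained square-root cancellation in both variables for
smoothed sums with $H$ comparable to $X$.

Multiplicative methods allow $H=X^\epsilon$, but in that range they save only a
factor $o(1)$. See Matom\"aki, Radziwi{\l\l} and Tao~\cite{MRT20}, and their work
with Shao and Ter\"av\"ainen~\cite{MRSTT}. The latter paper saves a power for
divisor functions when $H\ge X^{1/3+\epsilon}$.

Our first theorem saves a power with fewer than $X^{1/4}$ shifts, and needs only
one of the three sequences to come from a cusp form.

\begin{theorem}\label{thm:triple}
There is $\delta=\delta(F)>0$ with the following property. Suppose that
$g_i(n)\ll_\epsilon n^\epsilon$ for $i=1,2,3$ and every $\epsilon>0$, and that at
least one of the $g_i$ equals $\lambda$. Then
\[
  \mathcal{T}(X,H)\ll X^{1-\delta}H\qquad(X^{1/4-\delta}\le H\le X).
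\]
The implied constant depends only on $F$ and on the constants in the bounds for
the $g_i$.
\end{theorem}

In particular the $g_i$ may come from any three holomorphic cusp forms, of any
integral weights, levels and characters. Behind this theorem is a bound for
short exponential sums in which the frequency may depend on the interval.

\begin{theorem}\label{thm:uniform}
There is $\delta=\delta(F)>0$ such that, for $X^{1/4-\delta}\le H\le X$,
\[
  \int_X^{2X}\sup_{\alpha\in\R}
  \Big|\sum_{x<n\le x+H}\lambda(n)e(n\alpha)\Big|\,dx\ll X^{1-\delta}H.
\]
\end{theorem}

Taking $g_1$ and $g_3$ to be the indicator function of the odd primes up to $X$
gives the following corollary.

\begin{corollary}
For $X^{1/4-\delta}\le H\le X$, with $p$ and $p'$ running over odd primes,
\[
  \sum_{\substack{p<p'\le X\\ p'-p\le 2H}}\lambda\Big(\frac{p+p'}2\Big)
  \ll X^{1-\delta}H.
\]
\end{corollary}

\begin{remark}
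These results are unconditional. The number $\delta$ is small, and we do not
compute it. A power saving for $H=X^\epsilon$, and for a fixed shift, remains
open. We use both cuspidality and Deligne's bound, and we make no claim for
$d(n)$ or for Maass forms.
\end{remark}

\section*{Motivation from Theta Series}

Consider the cusp form $\sum_{m\ge1}\chi_{-4}(m)\,m\,e(m^2z)$ of weight $3/2$.
Like $\lambda(n)$, its normalized coefficients have mean square of order $1$,
satisfy a Voronoi formula, and have square-root cancellation in long additively
twisted sums. But they are supported on the squares, where they have size
$n^{1/4}$. For $H\le X^{1/4}$, the whole mean square over $x$ and $\alpha$ of its
sums of length $H$ therefore comes from sums of size $X^{1/4}$.

At $H=X^{1/4}$, Theorem~\ref{thm:uniform} says that sums of this size carry
almost none of the mean square for $\lambda$. So its proof has to distinguish
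$F$ from a theta series. We do this by showing that the theta series is
essentially the only way in which the theorem could fail. If it failed, then a
dual sequence $\lambda'(m)$ would be concentrated in such a way that
$\sqrt m-\sqrt{m'}$ too often lies near one of a few arithmetic progressions.
Deligne's bound rules this out.

\section{Methodology and Notation}

Both theorems follow from the next statement, in which $J$ runs over intervals.

\begin{theorem}\label{thm:main}
There is $\delta_0>0$ such that, for all integers $C\ge1$,
\[
  \Sigma(C):=\sum_{0\le j<C^6}\ \max_{J\subset[jC^2,(j+1)C^2]}\ \sup_\alpha
  \Big|\sum_{n\in J}\lambda(n)e(n\alpha)\Big|\ll C^{8-\delta_0}.
\]
\end{theorem}

We argue by contradiction. Until Section~\ref{sec:proofs} we assume that
\begin{equation}\label{eq:bad}
  \Sigma(C)\ge C^{8-o(1)}
\end{equation}
along a sequence $C\to\infty$, and we put
\[
  X=C^8,\qquad U=C^3,\qquad L=C^{1/12},\qquad M=L^{20}.
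\]

In Section~\ref{sec:voronoi} we transform short sums by Voronoi summation at
Farey fractions, following Jutila~\cite{Jut87}, and prove a sharp fourth moment
for sums of square-root length. This moment is a classical counterpart of a bound
of Bernstein and Reznikov for $L^4$-norms~\cite[Theorem~2.6]{BR10}. Related
moments with rational twists appear in~\cite{EV19}.

In Section~\ref{sec:dual} we assemble the dual sums into one function $f$ on
$\R$. The assumption~\eqref{eq:bad} forces $f$ to concentrate on a sparse set in
each of about $C^2$ directions of phase space. For two neighboring directions,
this nearly attains equality in the uncertainty principle of Donoho and
Stark~\cite{DS89}.

Section~\ref{sec:structure} contains the inverse theorem. Neighboring directions
show that each sparse set is an approximate group which is its own Fourier dual.
Distant directions then produce a true lattice. The link between the uncertainty
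principle and additive energy is known (see~\cite{AIIJMP}), and the
Balog--Szemer\'edi--Gowers theorem plays a similar role in the testing of
stabilizer states~\cite{AD24}. We borrow the use of a cubic trace from Guth and
Maynard~\cite{GM24}. The contradiction is reached in Section~\ref{sec:final}.

\subsection*{Conventions}
We write $A\lesssim B$ for $|A|\le X^{o(1)}B$, and $A\approx B$ if also
$B\lesssim A$. The $o(1)$ is uniform in all variables. In every deduction, the
$o(1)$ in the conclusion depends only on those in the hypotheses. The letter $K$
denotes a quantity $X^{o(1)}$, chosen large in terms of what precedes it and not
always the same. A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for all
$A$, and we drop negligible errors. We write $\|x\|$ for the distance from a real
number $x$ to $\Z$, and $E^{[\eta]}$ for the $\eta$-neighborhood of a set $E$.

For $\gamma\in\SL_2(\Z)$ the form $F|_k\gamma$ has an expansion
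$\sum_n\lambda^\gamma(n)n^{(k-1)/2}e(nz)$ over positive $n\in N^{-1}\Z$, and sums
of such coefficients run over this set. There are finitely many sequences
$\lambda^\gamma$. Each is $O(n^\epsilon)$ by Deligne's
bound~\cite{Del74,DS74}.

We use Gallagher's lemma and the large sieve~\cite{Mon71}, and the following
three results. The first is the Balog--Szemer\'edi--Gowers theorem combined with
Pl\"unnecke's inequality~\cite{TV06}. The others are due to Weyl and Vinogradov
(see~\cite[\S\S3--4]{GT12}). Let $0<\epsilon<1/2$.
\begin{itemize}
\item[(B)] If $\mathcal A\subset\Z$ has at least $\epsilon|\mathcal A|^3$ solutions
to $a_1+a_2=a_3+a_4$, then some $\mathcal A'\subset\mathcal A$ has
$|\mathcal A'|\gg\epsilon^{O(1)}|\mathcal A|$ and
$|\mathcal A'+\mathcal A'-\mathcal A'|\ll\epsilon^{-O(1)}|\mathcal A|$.
\item[(W)] If $|\sum_{j\in J}e(\vartheta j^2+\vartheta'j)|\ge\epsilon T$ for an
interval $J$ of length at most $T$, then
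$\|q\vartheta\|\ll\epsilon^{-O(1)}T^{-2}$ for some positive integer
$q\ll\epsilon^{-O(1)}$.
\item[(V)] If $\|\vartheta j\|\le\epsilon/4$ for at least $\epsilon T$ integers
$1\le j\le T$, then $\|q\vartheta\|\ll\epsilon^{-O(1)}T^{-1}$ for some positive
integer $q\ll\epsilon^{-O(1)}$.
\end{itemize}

\section{Voronoi Expansion}\label{sec:voronoi}

In this section $F$ may be replaced by any of the forms $F|_k\gamma$. Put
$u_n=\sqrt{2n}$. Let
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$
with $c\ge1$. By Mellin inversion, exactly as in level
one~\cite[Chapter~1]{Jut87}, the identity
$F(\frac ac+z)=(-cz)^{-k}(F|_k\gamma)(-\frac dc-\frac1{c^2z})$ gives the Voronoi
formula
\begin{equation}\label{eq:voronoi}
  \sum_n\lambda(n)e\Big(\frac{an}c\Big)g(u_n)
  =\sum_m\lambda^\gamma(m)e\Big(-\frac{dm}c\Big)\widetilde g(u_m)
\end{equation}
for $g\in C_c^\infty(0,\infty)$, where
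$\widetilde g(y)=2\pi i^kc^{-1}\int g(u)J_{k-1}(2\pi uy/c)\,u\,du$.

\begin{lemma}\label{lem:packet}
Let $g(u)=w((u-u_0)/\sigma)\,e(\xi(u-u_0))$, where $u_0\ge\max(2\sigma,c)$ and
$w$ is supported in $[-1,1]$ with $w^{(j)}\lesssim1$ for each $j$. For $y\gg1$,
\[
  \widetilde g(y)=\sigma\sqrt{\frac{u_0}{cy}}\,
  \sum_\pm e\Big(\pm\frac{u_0y}c\Big)\Omega_\pm(y),
\]
where for all fixed $j$ and $A$,
\[
  \Omega_\pm^{(j)}(y)\lesssim\Big(\frac\sigma c+\frac1y\Big)^j
  \Big(1+\sigma\Big|\xi\pm\frac yc\Big|\Big)^{-A}.
\]
\end{lemma}

\begin{proof}
Write $2\pi i^kJ_{k-1}(2\pi t)=t^{-1/2}\sum_\pm e(\pm t)V_\pm(t)$, where
$t^jV_\pm^{(j)}(t)\ll_j1$ for $t\gg1$. The formula holds with
\[
  \Omega_\pm(y)=\int w(t)\Big(1+\frac{\sigma t}{u_0}\Big)^{1/2}
  V_\pm\Big(\frac{(u_0+\sigma t)y}c\Big)
  e\Big(\sigma t\Big(\xi\pm\frac yc\Big)\Big)dt.
\]
Now differentiate in $y$ and integrate by parts in $t$.
\end{proof}

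Fix a real $\phi\in C_c^\infty(-1,1)$ with $\int\phi^2=1$, and define
\[
  S(y,\alpha)=\sum_n\lambda(n)e(n\alpha)\phi(u_n-y).
\]
This is a sum of about $y$ terms near $n=y^2/2$, of period $N$ in $\alpha$.

\begin{lemma}[Fourth moment]\label{lem:fourth}
For $2\le Y\le X$,
\[
  \int_Y^{2Y}\!\!\int_0^N|S(y,\alpha)|^4\,d\alpha\,dy\lesssim Y^3.
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $\alpha=a/c+\xi/y$ with $(a,c)=1$, $c\le\sqrt Y$ and
$c|\xi|\le2\sqrt Y$. Restrict to $Q\le c<2Q$. Apply Lemma~\ref{lem:packet} with
$u_0=y$, $\sigma=1$ and $w(t)=\phi(t)e(\xi t^2/2y)$. Only the dual terms with
$u_m-c|\xi|\lesssim Q$ matter.

Cut the dual sum into consecutive blocks $R\le u_m<R+\min(R,Q)$, where
$1\ll R\lesssim\sqrt Y$. A block has $O(B)$ terms, with $B=R\min(R,Q)$. Each
$\xi$ involves $\lesssim1$ blocks, and for given $c$ each block is involved for a
set of $\xi$ of measure $\lesssim1$. On a block, the weight
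$\sqrt{y/(cu_m)}\,\Omega_\pm(u_m)$ has supremum and total variation
$\lesssim\sqrt{Y/(QR)}$. Remove it by partial summation, and detect the resulting
cutoff by a Fourier integral. After separating the finitely many
$\lambda^\gamma$ and substituting $t=\pm y/c$, we find that the block contributes
$\lesssim Y^2(QR)^{-2}\mathcal I$, where
\[
  \mathcal I=\sum_{Q\le c<2Q}\ \sum_{\substack{0\le d<c\\(d,c)=1}}
  \frac1\tau\int_{-\tau}^{\tau}
  \Big|\sum_m b_m\,e\Big(-\frac{dm}c+tu_m\Big)\Big|^4dt,\qquad\tau=\frac{2Y}Q.
\]
Here $b_m\lesssim1$ is supported on the block and independent of $c$, $d$ and $t$.

We claim that $\mathcal I\lesssim(QR)^3$. Write the square of the absolute value
of the inner sum as a sum over pairs $m,m'$. The pairs $m=m'$ contribute
$\lesssim Q^2B^2\le(QR)^3$. Now consider the $O(BD)$ pairs with
$D\le|m-m'|<2D$, where $D\ll B$. For a given value of $m-m'$, the number of them
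with $u_m-u_{m'}$ in an interval of length $1/\tau$ is
$\ll1+R^3/(D\tau)\lesssim QR/D$. Gallagher's lemma in $t$, followed by the large
sieve in the variable $N(m-m')$, bounds their contribution by
\[
  \lesssim(D+Q^2)\cdot\frac{QR}D\cdot BD\ll(QR)^3.
\]
This proves the claim. Finally, the sum of $Y^2QR$ over the blocks and over
dyadic $Q$ is $\lesssim Y^3$.
\end{proof}

Other smooth sums are controlled by $S$ as follows. For
$G\in C_c^\infty(0,\infty)$ put $G_y(t)=G(t)\phi(\sqrt{2t}-y)$. Then
$\sum_n\lambda(n)G(n)=\iint S(y,\alpha)\widehat{G_y}(\alpha)\,d\alpha\,dy$ and
$\iint|\widehat{G_y}(\alpha)|^2\,d\alpha\,dy=\|G\|_2^2$. So if the part of the
first integral outside a region $\cD\subset\R^2$ is negligible, then
\begin{equation}\label{eq:control}
  \Big|\sum_n\lambda(n)G(n)\Big|^4
  \ll\|G\|_2^4\,|\cD|\iint_\cD|S(y,\alpha)|^4\,d\alpha\,dy.
\end{equation}

\section{The dual function $f$}\label{sec:dual}

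\subsection{Phase Space}

We recall some standard facts, for which see~\cite{Fol89}. To $v=(a,c)\in\R^2$
attach the linear form $\ell_v(z)=au+c\xi$ on the plane of points $z=(u,\xi)$,
and the self-adjoint operator $\cL_v=au+\frac c{2\pi i}\frac d{du}$ on
$L^2(\R)$. For $\psi\in L^2(\R)$ let
$\nu_{\psi,v}(E)=\|1_E(\cL_v)\psi\|_2^2$. When $c>0$,
\begin{equation}\label{eq:nu}
  d\nu_{\psi,v}(y)=\frac1c
  \Big|\int\psi(u)\,e\Big(\frac{au^2}{2c}-\frac{yu}c\Big)du\Big|^2dy.
\end{equation}
A \emph{frame} is a pair $w_1,w_2\in\R^2$ of determinant $1$. By the Stone--von
Neumann theorem, the pair $\cL_{w_1},\cL_{w_2}$ is then unitarily equivalent to
the pair $\cL_{(1,0)},\cL_{(0,1)}$.

Let $A_\psi(u,\xi)=\int\psi(t+u)\overline{\psi(t)}e(-\xi t)\,dt$ be the ambiguity
function, and let $d\mu_\psi=|A_\psi|^2\,du\,d\xi$. Plancherel's theorem gives
\begin{equation}\label{eq:mu}
  \int e(\ell_v(z))\,d\mu_\psi(z)=\Big|\int e(y)\,d\nu_{\psi,v}(y)\Big|^2
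  \qquad(v\in\R^2).
\end{equation}
Thus $\mu_\psi$ may be computed in any frame. If $\|\psi\|_2=1$, it is a
probability measure, under which $\ell_v$ is distributed as the difference of two
independent samples from $\nu_{\psi,v}$.

By~\eqref{eq:mu}, the Fourier transform of $\mu_\psi$ is nonnegative. Comparison
with a tent function shows that, for a parallelogram $B$ centered at $0$,
\begin{equation}\label{eq:positive}
  \mu_\psi(z+B)\ll_\epsilon\mu_\psi(\epsilon B)\qquad(z\in\R^2,\ \epsilon>0).
\end{equation}
In the same way,
\begin{equation}\label{eq:positive2}
  \mu_\psi\{\|ru-\vartheta\|\le\eta\}\ll\mu_\psi\{\|ru\|\le2\eta\}
  \qquad(r,\vartheta\in\R,\ \eta>0).
\end{equation}

\subsection{Construction of $f$}

Let $\cV$ be the set of primitive integer vectors $(a,c)$ with $0\le a<c\le C$.
A \emph{cell} is an interval $[j/C^2,(j+1)/C^2)$ and a \emph{window} is an
interval $[jC^2,(j+1)C^2)$, with $j\in\Z$. Given $f$, call a family
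$(W_v)_{v\in\cV}$ of finite unions of cells \emph{heavy} if
\[
  |W_v\cap I|\lesssim1\ \text{ for all $v$ and all windows $I$},
  \qquad\sum_{v\in\cV}\nu_{f,v}(W_v)\gtrsim C^2.
\]

\begin{proposition}\label{prop:f}
There is a Schwartz function $f$ with $\|f\|_2=1$ that admits a heavy family and
satisfies
\begin{equation}\label{eq:flat}
  \|f\|_\infty^2\lesssim U^{-1},\qquad\|uf\|_2+\|f'\|_2\lesssim U.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:bad} and Deligne's bound, there are $\gtrsim C^6$ multiples
$x\approx X$ of $C^2$ with $x<X$ and
\[
  \sum_n\lambda(n)G_x(n)\gtrsim C^2,\qquad
  G_x(t)=e(\alpha_xt)\,w_x\Big(\frac{t-x}{C^2}\Big).
\]
Here $\alpha_x\in[0,1)$, and $w_x$ is supported in $[0,1]$ with
$w_x^{(j)}\lesssim1$. The sum is made positive by a constant phase in $w_x$.

We first thin out the points $(\sqrt{2x},\alpha_x)$. Cut the plane into boxes of
size $1\times C^{-2}$. If a box contains $r$ points, apply~\eqref{eq:control} to
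the sum $G$ of the corresponding $G_x$. We have $\|G\|_2^2\lesssim rC^2$, and
$\cD$ may be taken to be the box dilated by $K$. Hence
$r^2C^6\lesssim\iint_\cD|S|^4$. Summing over boxes, Lemma~\ref{lem:fourth} gives
$\sum r^2\lesssim C^6$. So $\gtrsim C^6$ boxes are occupied, and we keep one point
in each.

Each interval of length $C^{-2}$ now contains $O(C^4)$ of the $\alpha_x$. Write
$\alpha_x=a'/c+\vartheta$ with $(a',c)=1$, $c\le C/K$ and
$|\vartheta|\le K/(cC)$. The frequencies with $c\le C/K^2$ or
$|\vartheta|\le K/C^2$ are covered by $O(C^2/K)$ such intervals, and we discard
them. Apply~\eqref{eq:voronoi} at $a'/c$, with $-c<d\le0$, and use
Lemma~\ref{lem:packet} with
\[
  u_0=\sqrt{2x}\approx C^4,\qquad\sigma=C^2/u_0\approx C^{-2},\qquad
  \xi=\vartheta u_0.
\]
The bounds for $w^{(j)}$ do not depend on $K$, and $\sigma|\xi|\ge K$. So only
one sign contributes, and only the range $c|\xi|/2\le u_m\le2c|\xi|$ matters.
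Note that $c|\xi|\approx U$, that $\sigma/c\approx U^{-1}$, and that
$\sigma\sqrt{u_0/(cu_m)}\approx C^{-2}$.

By the pigeonhole principle we may assume that the sign and the dual sequence
$\lambda'$ are the same for all $x$, and that $U_0\le c|\xi|\le2U_0$ with a common
$U_0\approx U$. Attach to $x$ the vector $v=(a,c)=(-d,c)\in\cV$. Fix
$\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,8]$. We have shown that
\begin{equation}\label{eq:large}
\begin{gathered}
  \Big|\sum_m\lambda'(m)\chi\Big(\frac{u_m}{U_0}\Big)\varphi_x(u_m)\Big|
  \gtrsim C^4,\\
  \varphi_x(u)=e\Big(\frac{au^2}{2c}-\frac{y_xu}c\Big)h_x(u).
\end{gathered}
\end{equation}
Here $y_x=\pm\sqrt{2x}$ with a fixed sign, and $h_x$ is supported on
$[U_0/4,8U_0]$ with $h_x^{(j)}\lesssim U^{-j}$.

Choose $\kappa$ with $\widehat\kappa(\xi)=\kappa_0(\xi/KU)$, where $\kappa_0$ is
a fixed even bump function equal to $1$ on $[-1,1]$. For a new large $K$, each
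$\kappa*\varphi_x-\varphi_x$ is negligible. Define
\begin{equation}\label{eq:f}
  f(u)=U^{-3/2}\sum_m\lambda'(m)\chi\Big(\frac{u_m}{U_0}\Big)\kappa(u-u_m).
\end{equation}
The points $u_m$ in this sum are $\gg1/U_0$ apart. Deligne's bound therefore
gives $\|f\|_2\lesssim1$ and~\eqref{eq:flat}.

By~\eqref{eq:large}, $|\int f\varphi_x|^2\gtrsim C^{-1}$. Also
$\|h_x\|_2^2\lesssim C^3$, and $\widehat{h_x}$ is negligible outside $[-K/U,K/U]$.
By~\eqref{eq:nu}, Plancherel and Cauchy--Schwarz, $\nu_{f,v}$ gives mass
$\gtrsim C^{-4}$ to an interval of length $\lesssim C^{-2}$ around $y_x$. Let
$W_v$ be the union of the cells meeting these intervals, over all $x$ attached to
$v$.

The vector $v$ determines $\alpha_x$ modulo $1$ to within $\lesssim C^{-2}$. We
kept one point in each box, so for each $v$ a unit interval contains $\lesssim1$
of the $y_x$. Hence $|W_v\cap I|\lesssim1$ for each window, and
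$\sum_v\nu_{f,v}(W_v)\gtrsim C^6\cdot C^{-4}$. As $|\cV|\le C^2$, this also shows
that $\|f\|_2\approx1$. We finish by normalizing $f$.
\end{proof}

From now on $f$ is this function.

\subsection{Non-concentration}

We shall need to know that $\mu_f$ is spread evenly at unit scale in most
directions of height $C/L$.

\begin{lemma}\label{lem:spread}
Let $Q=C/L$. Let $w=(a,c)$ run over a set of primitive integer vectors with
$0\le a\le c$ and $c\approx Q$, and put
$B_w=\{z:|u|\le2c,\ |\ell_w(z)|\le1\}$. Then
\[
  \sum_w\sup_z\mu_f(z+B_w)\lesssim Q^2U^{-2}.
\]
\end{lemma}

\begin{proof}
Let $g(u)=c^{-1/2}\phi(u/c)e(-au^2/2c)$. Then
$|A_g(z)|=|A_\phi(u/c,\ell_w(z))|$, which is $\gg1$ on $\epsilon B_w$ for a fixed
$\epsilon>0$. By~\eqref{eq:positive} and Plancherel's theorem, the term indexed
by $w$ is at most a constant times
\[
  \int|A_g|^2d\mu_f=\frac1{c^2}\iint\Big|\int f(u)\,
  e\Big(\frac{au^2}{2c}+\xi u\Big)\phi\Big(\frac{u-u_0}c\Big)du\Big|^4du_0\,d\xi.
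\]
Only $\xi\lesssim U$ matters. Insert~\eqref{eq:f}. The convolution with $\kappa$
amounts to an average over translations of $(u_0,\xi)$, and we remove it by
Minkowski's inequality. Then $u_0\asymp U_0$, and we apply~\eqref{eq:voronoi} and
Lemma~\ref{lem:packet} with $\sigma=c$. The result is
$\lesssim U^{-4}\sum_\pm\iint|Z_\pm|^4\,du_0\,d\xi$, where
\[
  Z_\pm=\sum_n\lambda''(n)\,u_n^{-1/2}\,
  e\Big(-\frac{dn}c\pm\frac{u_0u_n}c\Big)\Omega_\pm(u_n).
\]
Here $\lambda''$ is one of the sequences $\lambda^\gamma$, and we may truncate
$\Omega_\pm$ smoothly to $u_n-c|\xi|\lesssim1$. It remains to show that
\begin{equation}\label{eq:Z}
  \sum_w\iint|Z_\pm|^4\,du_0\,d\xi\lesssim Q^2U^2.
\end{equation}

If $c|\xi|\le C$, then trivially $Z_\pm\lesssim C^{1/2}$. This range contributes
$\lesssim Q^2\cdot U\cdot(C/Q)\cdot C^2=QU^2$.

Now let $c|\xi|\asymp Y$, with $C\le Y\lesssim QU$. Write
$Z_\pm=\sum\lambda''(n)G(n)$, so that $\|G\|_2\lesssim1$. On the support of $G_y$
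the derivative of $u_0\sqrt{2t}/c$ differs from $u_0/(cy)$ by
$\lesssim U/(QY^2)$. So~\eqref{eq:control} applies, with $\cD$ given by
\[
  y-c|\xi|\lesssim1,\qquad
  \alpha+\frac dc\mp\frac{u_0}{cy}\lesssim\eta:=\frac1Y+\frac U{QY^2},
\]
and yields $|Z_\pm|^4\lesssim\eta\iint_\cD|S|^4$. For given $w$, $y$ and $\alpha$,
the pairs $(u_0,\xi)$ with $(y,\alpha)\in\cD$ have measure $\lesssim\eta Y$. There
are none unless $\alpha+d/c\lesssim U/(QY)$. By the spacing of Farey fractions, a
given class of $\alpha$ modulo $N$ meets this condition for $\lesssim QU/Y$
choices of $w$ and of its representative. By Lemma~\ref{lem:fourth}, this range
contributes
\[
  \lesssim\eta^2Y\cdot\frac{QU}Y\cdot Y^3
  \ll QU\Big(Y+\frac{U^2}{Q^2Y}\Big)\lesssim Q^2U^2,
\]
because $U^2/(Q^2Y)\le C^3L^2\le QU$. This proves~\eqref{eq:Z}.
\end{proof}

\subsection{Localization}

Fix a frame $w_1,w_2$ and a width $s\ge1$. With
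$\omega(t)=(2/s^2)^{1/4}e^{-\pi t^2/s^2}$, localize $f$ near a point $p\in\R^2$ by
\[
  f_p=\omega(\cL_{w_2}-\ell_{w_2}(p))\,\omega(\cL_{w_1}-\ell_{w_1}(p))f,
  \qquad\psi_p=f_p/\|f_p\|_2.
\]
Since $\int\omega^2=1$, the measure $\|f_p\|_2^2\,dp$ has total mass $1$. We regard
$p$ as a random point with this law.

\begin{lemma}\label{lem:local}
\textup{(i)} Let $v=m_1w_1+m_2w_2$ with $|m_1|,|m_2|\le R$. Choose $p$ at random,
and then choose $y$ according to $\nu_{\psi_p,v}$. The law of $y$ is $\nu_{f,v}$
convolved with a centered Gaussian of variance $O(R^2/s^2)$, and
$\E|y-\ell_v(p)|^2\ll R^2s^2$.

\textup{(ii)} We have $\int\mu_{f_p}\,dp\le s^{-2}\mu_f*\Gamma$, where $\Gamma$
has density $s^2\exp(-\pi s^2(\ell_{w_1}^2+\ell_{w_2}^2))$. The measure
$\int\mu_{f_p}\,dp$ has negligible mass outside
\[
  \cB=\{z:|\ell_{w_1}(z)|,|\ell_{w_2}(z)|\le s\log X\}.
\]
\end{lemma}

\begin{proof}
We may assume that the frame is the standard one. Consider one localization
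$g_t(u)=\omega(u-t)g(u)$. Up to a phase, $e(\tau\cL_v)$ is a modulation composed
with translation by $\tau m_2$. Hence
\[
  \int\langle e(\tau\cL_v)g_t,g_t\rangle\,dt
  =e^{-\pi\tau^2m_2^2/2s^2}\langle e(\tau\cL_v)g,g\rangle.
\]
Plancherel's theorem in $t$ gives
\[
  \int|A_{g_t}(u,\xi)|^2dt
  =e^{-\pi u^2/s^2}\int|A_g(u,\xi-\xi')|^2e^{-\pi s^2\xi'^2}d\xi'.
\]
Apply these identities to the two localizations in turn, exchanging the
coordinates for the second. This proves (ii) and the first claim of (i).

For the last claim,
$\E|y-\ell_v(p)|^2=\int\|(\cL_v-\ell_v(p))f_p\|_2^2\,dp$. By the triangle
inequality it is enough to bound this by $O(s^2)$ for $v=w_1$ and $v=w_2$. The
localization in $\cL_v$ gives $\int t^2\omega(t)^2dt\ll s^2$. For $v=w_1$ the
second localization adds $O(s^{-2})$.
\end{proof}

Suppose that $1\le R\le C$, that $s=C^2/R$, and that $\nu_{f,v}(W)\ge\epsilon$.
By (i) and Chebyshev's inequality, with probability at least $\epsilon/2$ the
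point $y$ lies within $\eta\ll R^2/(\epsilon C^2)$ of $W$ and within
$O(C^2/\epsilon)$ of $\ell_v(p)$. For given $p$ this involves $O(1/\epsilon)$
windows $I$. Therefore
\begin{equation}\label{eq:window}
  \E\max_I\nu_{\psi_p,v}\big((W\cap I)^{[\eta]}\big)\gg\epsilon^2.
\end{equation}

\section{Structure of Heavy Families}\label{sec:structure}

\subsection{Neighboring Directions}

For $A,B\subset\R$ let $\beta(A,B)$ be the norm of the Fourier transform from
$L^2(A)$ to $L^2(B)$. It is symmetric, and it is monotone and subadditive in each
set. It is unchanged when either set is translated or reflected, and
$\beta(\theta A,B)=\beta(A,\theta B)$. If $\Delta=|\det(v,v')|\ne0$, a change of
frame shows that
\begin{equation}\label{eq:angle}
  \|1_A(\cL_v)1_B(\cL_{v'})\|=\beta(A,\Delta^{-1}B).
\end{equation}
Call $\theta>0$ \emph{admissible} if $\theta^2$ is a rational number with numerator
and denominator $\lesssim1$.

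\begin{lemma}\label{lem:triangle}
For any heavy family there are three sets $E_i=W_{v_i}\cap I_i$, with $I_i$ a
window, and admissible numbers $\theta_i$ such that
$\beta(\theta_iE_i,\theta_jE_j)\gtrsim1$ for $1\le i<j\le3$.
\end{lemma}

\begin{proof}
For some $\epsilon\approx1$ with $\epsilon<1$, at least $\epsilon C^2$ vectors have
$\nu_{f,v}(W_v)\ge\epsilon$. Let $n$ be a large constant multiple of
$\epsilon^{-8}$. Among these vectors there are $n$ whose slopes $a/c$ lie in an
interval of length $O(n/\epsilon C^2)$. Their pairwise determinants are nonzero
integers bounded by some $R\lesssim1$. If $v',v''$ are two of them, then all have
coordinates at most $R$ in the frame $v',\ v''/\det(v',v'')$.

By~\eqref{eq:window} there is a unit vector $\psi=\psi_p$, and there are
$n'\gg\epsilon^2n$ of these $v$, such that $\|P_v\psi\|_2^2\gg\epsilon^2$. Here
$P_v$ is the spectral projection of $\cL_v$ to $(W_v\cap I_v)^{[\eta]}$, for some
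window $I_v$ and some $\eta\lesssim C^{-2}$.

The Gram matrix of the unit vectors $P_v\psi/\|P_v\psi\|_2$ has an eigenvalue
$\gg\epsilon^2n'$. So the trace of its cube is $\gg\epsilon^6n'^3$. Triples with a
repeated index contribute at most $3n'^2$. Hence there are distinct $v_1,v_2,v_3$
with $\|P_{v_i}P_{v_j}\|\gg\epsilon^6$ for all $i\ne j$.

Put $\Delta_{ij}=|\det(v_i,v_j)|$ and
$\theta_1^2=\Delta_{23}/(\Delta_{12}\Delta_{13})$, and define $\theta_2$ and
$\theta_3$ symmetrically. Then $\theta_i\theta_j=1/\Delta_{ij}$. Since $E_i$ is a
union of cells, $E_i^{[\eta]}$ is covered by $\lesssim1$ translates of $E_i$. The
lemma now follows from~\eqref{eq:angle}.
\end{proof}

Call a finite union of cells $E$ \emph{structured} if $|E|\approx1$ and
$|E+E-E|\lesssim1$. Call it \emph{self-dual} if it is structured and
$\beta(\theta E,\theta E)\gtrsim1$ for some admissible $\theta$.

\begin{proposition}\label{prop:selfdual}
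There is a heavy family in which $W_v\cap I$ is empty or self-dual for every $v$
and every window $I$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:triangle} to a heavy family and write $A_i=\theta_iE_i$.
Bounding the operator norm by the fourth Schatten norm, we get
\[
  1\lesssim\beta(A_1,A_2)^4
  \le\iint_{A_2\times A_2}|\widehat{1_{A_1}}(y-y')|^2dy\,dy'
  \le|A_2|^{3/2}\|1_{A_1}*1_{A_1}\|_2.
\]
Thus the $\lesssim C^2$ integers indexing the cells of $E_1$ form $\gtrsim C^6$
additive quadruples. By (B), $E_1$ has a structured subset.

Remove this subset, and repeat as long as the remaining family carries half of
the original sum $\sum_v\nu_{f,v}(W_v)$. The bounds are uniform throughout. Each
removed piece has measure $\approx1$, so $\lesssim1$ pieces are removed from each
$W_v\cap I$. Keep only the one of largest $\nu_{f,v}$-measure. This gives a heavy
family in which every nonempty $W_v\cap I$ is structured.

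Apply Lemma~\ref{lem:triangle} to this new family. We claim that $E_1$ is now
self-dual. Granting this, we remove $E_1$ and repeat as before. The removed sets
form the required family.

To prove the claim we use the following observation.
\begin{itemize}
\item[$(*)$] If $i\ne j$ and $B\subset A_j$ has $|B|\gtrsim1$, then there is a unit
vector $g\in L^2(A_i)$ with $|\widehat g|\gtrsim1$ on a subset of $B$ of measure
$\gtrsim1$.
\end{itemize}
Indeed, an extremal $g$ for $\beta(A_i,A_j)$ has
$\|\widehat g\|_\infty\le|A_i|^{1/2}\lesssim1$. So $|\widehat g|\gtrsim1$ on a set
$B'\subset A_j$ with $|B'|\gtrsim1$. Some translate of $B'$ meets $B$ in measure at
least $|B||B'|/|A_j-A_j|\gtrsim1$, and we modulate $g$ accordingly.

Using $(*)$ twice with $j=2$, we find unit vectors $g_1\in L^2(A_1)$ and
$g_3\in L^2(A_3)$ whose transforms are both $\gtrsim1$ on a set of measure
$\gtrsim1$. By Plancherel and Cauchy--Schwarz,
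\[
  1\lesssim\|g_1*g_3\|_2^2\le\sup_t|A_3\cap(t-A_1)|.
\]
A third use of $(*)$, with $i=1$ and $B=A_3\cap(t-A_1)$, gives
$\beta(A_1,A_1)=\beta(A_1,t-A_1)\gtrsim1$.
\end{proof}

Self-duality passes to every measure that lives near the difference set. For a
real random variable $x$ with independent copies $x_1,\dots,x_4$, define
\[
  b_t(x)=\E\,e\big(t(x_1-x_2)(x_3-x_4)\big).
\]
Averaging first over $x_1$ and $x_2$ shows that $b_t(x)\ge0$ always. Call an event
\emph{large} if it has probability $\gtrsim1$.

\begin{lemma}\label{lem:bias}
Let $E$ be self-dual, with $t=\theta^2$. Suppose that $x$ takes values in an
interval of length $\lesssim LM$, and that the event $x\in(E-E)^{[\eta]}$ is large
for some $\eta\lesssim1/(L^2M)$. Then $b_t(x)\gtrsim1$.
\end{lemma}

\begin{proof}
The kernel $e(tyy')$ has operator norm $\gtrsim1$ on $L^2(E)$. Since
$|E|\lesssim1$, its leading singular vectors $g,g'$ are $\lesssim1$ pointwise.
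For $x$ in the given event choose $x^*\in E-E$ within $\eta$ of $x$. For two such
values $x_1,x_2$, the integral
\[
  \iint g(x_1^*+y)\,g'(x_2^*+y')\,e\big(t(x_1^*+y)(x_2^*+y')\big)\,dy\,dy'
\]
is $\gtrsim1$ and does not depend on $x_1,x_2$. The integrand vanishes unless
$y,y'\in E+E-E$, a set of measure $\lesssim1$. Average over $x_1,x_2$ and fix
suitable $y,y'$. This gives functions $G_1,G_2\lesssim1$, supported on the event,
with $|\E\,G_1(x_1)G_2(x_2)e(tx_1^*x_2^*)|\gtrsim1$.

If $x_0$ lies in the interval, then $(x_1^*-x_0)(x_2^*-x_0)$ differs from
$(x_1-x_0)(x_2-x_0)$ by $\lesssim1/L$. So after changing the phases of $G_1$ and
$G_2$ we may replace $x_1^*x_2^*$ by $x_1x_2$. Two applications of
Cauchy--Schwarz remove $G_1$ and $G_2$.
\end{proof}

\subsection{Distant Directions}

A self-dual set need not resemble an arithmetic progression: it may resemble a
quasicrystal. We exclude this by using $L^2$ directions at once. Call a real
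random variable \emph{diffuse} if it is $\lesssim M$ and lies in any given unit
interval with probability $\lesssim1/M$.

\begin{lemma}\label{lem:rankone}
Let $x$ and $y$ be independent and diffuse, and suppose that the event
$\|xy\|\le1/L$ is large. Then for some real $r\approx1$ the event
$\|ry\|\lesssim1/(LM)$ is large.
\end{lemma}

\begin{proof}
There is a large set $\cE_0$ of values $y$ for each of which
$\P_x(\|xy\|\le1/L)\gtrsim1$. We first show:
\begin{itemize}
\item[$(\dagger)$] If $\cE\subset\cE_0$ is large and $1\le T\le M$, then there are
a real $h\approx T$ and a large $\cE'\subset\cE$ with $\|hy\|\le2/L$ on $\cE'$.
\end{itemize}
We may assume that $KT\le M$. Cut the range of $x$ into intervals of length $KT$,
and let $x'$ be an independent copy of $x$. For $y\in\cE$, the probability that
$x$ and $x'$ lie in the same interval and satisfy $\|xy\|,\|x'y\|\le1/L$ is
$\gtrsim KT/M$, by Cauchy--Schwarz. On the other hand,
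$\P(|x-x'|\le T)\lesssim T/M$ and $\P(|x-x'|\le KT)\lesssim KT/M$. The factors
$X^{o(1)}$ here do not depend on $K$. Averaging over $y\in\cE$, we may fix
$h=|x-x'|\in(T,KT]$ as required.

Taking $T=1$ gives $r\approx1$ and a large $\cE\subset\cE_0$ on which
$\|ry\|\le\rho$, with $\rho=2/L$. We show how to improve any such
$\rho\le2/L$. Apply $(\dagger)$ with $T=\min(M,\rho^{-1}L^{-1/2})$. Since $y$ is
diffuse, $\cE'$ contains $y_1,y_2$ with $1\le y_1-y_2\lesssim1$. Let $q$ and $n$ be
the integers nearest to $r(y_1-y_2)$ and $h(y_1-y_2)$. They are within $2\rho$ and
$4/L$ of these numbers, so $q\approx1$ and $n\approx T$. The number
$\zeta=qh-nr$ therefore satisfies
\[
  \zeta\lesssim L^{-1/2},\qquad\|\zeta y\|\lesssim L^{-1/2}\quad(y\in\cE').
\]

It follows that $|\zeta y|\le1/4$ on $\cE'$. Otherwise $|\zeta|\gtrsim1/M$, and
$\cE'$ is covered by $\lesssim|\zeta|M$ intervals of length
$\lesssim L^{-1/2}/|\zeta|$. Its probability would then be $\lesssim L^{-1/2}$.

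Put $r'=qh/n=r+\zeta/n\approx1$. On $\cE'$ we have
$n\|r'y\|\le n\rho+1/4<1/2$, and hence
\[
  n\|r'y\|=\|nr'y\|=\|qhy\|\le2q/L.
\]
So $\|r'y\|\lesssim1/(LT)$ on $\cE'$. If $T=M$ we are done. If not, we have divided
$\rho$ by $L^{1/2-o(1)}$. As $M=L^{20}$, the process stops within $50$ steps.
\end{proof}

\begin{proposition}\label{prop:lattice}
Let $z$ be a random point of a square of side $M$ in $\R^2$, lying in any given
unit square with probability $\lesssim M^{-2}$. Let $m$ run over a set of integer
vectors of length $\lesssim L$, and let $E_m$ be self-dual sets. Suppose that
\[
  \sum_m\P\big(m\cdot z\in(E_m-E_m)^{[\eta]}\big)\gtrsim L^2
\]
with $\eta\lesssim1/(L^2M)$. Then there are a positive integer $n\lesssim1$ and a
large set $\cE$ such that, for all $z,z'\in\cE$, both coordinates of
$\sqrt n\,(z-z')$ are within $\lesssim1/M$ of integers.
\end{proposition}

\begin{proof}
There is a large set $\cE_0$ of points, each of which lies in $\gtrsim L^2$ of the
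given events. Let $\cE\subset\cE_0$ be any large set, and let $z_1,\dots,z_4$ be
independent copies of $z$ conditioned on $\cE$. By Lemma~\ref{lem:bias} and the
pigeonhole principle, there is an admissible $\theta$ such that $t=\theta^2$
satisfies $b_t(m\cdot z_1)\gtrsim1$ for $\gtrsim L^2$ vectors $m$. Since $b_t\ge0$,
we may complete the sum over $m$:
\[
  \E\sum_{m\in\Z^2\cap[-KL,KL]^2}
  e\big(t\,(m\cdot(z_1-z_2))\,(m\cdot(z_3-z_4))\big)\gtrsim L^2.
\]
Let $\mathbf b$ be one of $(1,0)$, $(0,1)$, $(1,1)$. Cut the range of $m$ into
segments parallel to $\mathbf b$ and apply (W). After clearing the denominator of
$t$ and using the pigeonhole principle, we find a positive integer $q\lesssim1$
for which the event
\begin{equation}\label{eq:bilinear}
  \big\|q\,(\mathbf b\cdot(z_1-z_2))\,(\mathbf b\cdot(z_3-z_4))\big\|\le1/L
\end{equation}
is large.

Fix suitable $z_2$ and $z_4$ and apply Lemma~\ref{lem:rankone}. We obtain
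$r\approx1$ and a large $\cE'\subset\cE$ with
$\|r\,\mathbf b\cdot(z-z')\|\lesssim1/(LM)$ for all $z,z'\in\cE'$.

Next we show that $r^2$ is nearly rational. Apply~\eqref{eq:bilinear} again, with
$\cE'$ in place of $\cE$ and a new $q$. Let $j$ and $j'$ be the integers nearest to
$r\,\mathbf b\cdot(z_1-z_2)$ and $r\,\mathbf b\cdot(z_3-z_4)$. The event
$\|qr^{-2}jj'\|\lesssim1/L$ is large, and each pair $(j,j')$ has probability
$\lesssim M^{-2}$. By the divisor bound, the inequality holds for $\gtrsim M^2$
distinct values $|jj'|\lesssim M^2$. By (V), $r^{-2}$ is within $\lesssim M^{-2}$
of a ratio $q_1/q_2$ of positive integers $\lesssim1$. With
$n_{\mathbf b}=q_1q_2$, we have $\sqrt{n_{\mathbf b}}-q_1r\lesssim M^{-2}$, so that
\begin{equation}\label{eq:progression}
  \|\sqrt{n_{\mathbf b}}\ \mathbf b\cdot(z-z')\|\lesssim1/M\qquad(z,z'\in\cE').
\end{equation}

Do this for the three vectors $\mathbf b$ in turn. We reach a large set $\cE$ on
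which~\eqref{eq:progression} holds for all three, with integers $n_1,n_2,n_3$.
Since $\cE$ meets $\gtrsim M^2$ unit squares, it meets more than $10K$ of them
within some square of side $K$. So there are $z,z'\in\cE$ such that both
coordinates of $z-z'$ have absolute value in $[1,K]$. For this pair we obtain
integers $j_1,j_2,j_3\lesssim1$ with $j_1j_2\ne0$ and
\[
  \frac{j_1}{\sqrt{n_1}}+\frac{j_2}{\sqrt{n_2}}-\frac{j_3}{\sqrt{n_3}}
  \lesssim\frac1M.
\]
Squaring shows that $\sqrt{n_1n_2}$ is within $\lesssim1/M$ of a rational number
with denominator $\lesssim1$. It must therefore be an integer. The proposition
follows with $n=n_1^2n_2$.
\end{proof}

\section{Bounds on Triple Correlation Sums}\label{sec:final}

\subsection{Short exponential sums}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~\eqref{eq:bad}, and take the heavy family of
Proposition~\ref{prop:selfdual}. Keep the $\gtrsim C^2$ vectors $v$ with
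$\nu_{f,v}(W_v)\gtrsim1$. Recall that
\[
  C=L^{12},\qquad M=L^{20},\qquad U=L^{36}.
\]

\emph{Grouping the directions.}
By Dirichlet's theorem, each $v$ can be attached to a primitive vector
$w_1=(a_1,c_1)$ with $0\le a_1\le c_1\le C/L$ and $|\det(v,w_1)|\le L$. At most
$O(LC/c_1)$ vectors are attached to a given $w_1$. So we may discard the
$O(C^2/K)$ vectors $v$ with $c_1\le C/(KL)$.

Complete each $w_1$ to an integer frame $w_1,w_2$ whose entries are at most $c_1$
in absolute value. The attached vectors have integer coordinates in this frame,
bounded by a common $R\approx L$. There are $\lesssim L^{22}$ frames, each with
$\lesssim L^2$ attached vectors. So $\gtrsim L^{22}$ frames have $\gtrsim L^2$
attached vectors. By Lemma~\ref{lem:spread}, $\gtrsim L^{22}$ of these also satisfy
\begin{equation}\label{eq:goodframe}
  \sup_z\mu_f(z+B_{w_1})\lesssim U^{-2}.
\end{equation}
Call such frames good.

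\emph{One good frame.}
Localize $f$ in a good frame with $s=C^2/R\approx L^{23}$. Squares now refer to
the coordinates $\ell_{w_1},\ell_{w_2}$. We claim that a large set of $p$ has the
following three properties.
\begin{itemize}
\item[(a)] For $\gtrsim L^2$ attached vectors $v$ there is a self-dual set $E_v$
with $\mu_{\psi_p}\{\ell_v\in(E_v-E_v)^{[\eta]}\}\gtrsim1$, where
$\eta\lesssim L^{-22}=1/(L^2M)$.
\item[(b)] $\|f_p\|_2^2\gtrsim U^{-2}$.
\item[(c)] $\mu_{\psi_p}$ gives mass $\lesssim s^{-2}$ to every unit square, and
negligible mass to the complement of $\cB$.
\end{itemize}
Property (a) holds on a large set by~\eqref{eq:window} and~\eqref{eq:mu}. It is
enough to show that (b) and (c) fail with probability $O(1/K)$.

The vectors $(1,0)$ and $(0,1)$ have coordinates at most $L^{11}$ in the frame. So
Lemma~\ref{lem:local}(i) and~\eqref{eq:flat} give
$\E|p|^2\lesssim U^2+(L^{11}s)^2\lesssim U^2$. Thus $p$ lies in a disc of area
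$\lesssim U^2$ except with probability $1/K$. As $\|f_p\|_2^2$ is the density of
$p$, this gives (b).

The square $B=[-1,1]^2$ lies in $B_{w_1}$. So Lemma~\ref{lem:local}(ii)
and~\eqref{eq:goodframe} give
\[
  \E\big[\|f_p\|_2^2\,\mu_{\psi_p}(B)\big]=\int\mu_{f_p}(B)\,dp
  \lesssim s^{-2}U^{-2}.
\]
The same expectation for the complement of $\cB$ is negligible. Now (c) follows
from Markov's inequality, (b) and~\eqref{eq:positive}.

Fix $p$ with (a), (b) and (c), and cover $\cB$ by $\approx(s/M)^2\approx L^6$
squares of side $M$. On one of them, the events in (a) have total mass
$\gtrsim L^2\cdot L^{-6}$. This square has mass $\gtrsim L^{-6}$ because there are
$\lesssim L^2$ events, and mass $\lesssim L^{-6}$ by (c). So
Proposition~\ref{prop:lattice} applies to $\mu_{\psi_p}$ conditioned on this
square.

The original coordinate $u$ is an integer combination of $\ell_{w_1}$ and
$\ell_{w_2}$ with coefficients at most $L^{11}$. Hence for some $n\lesssim1$, the
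quantity $\sqrt n\,u$ is constant modulo $1$ to within $\lesssim L^{11}/M=L^{-9}$,
on a set of $\mu_{\psi_p}$-measure $\gtrsim L^{-6}$. Define
\[
  \cZ=\{u\in\R:\ \|\sqrt n\,u\|\le KL^{-9}\text{ for some integer }1\le n\le K\}.
\]
This set depends neither on $p$ nor on the frame. By~\eqref{eq:positive2} and (c),
\[
  \mu_{\psi_p}(\cB\cap\{u\in\cZ\})\gtrsim L^{-6}.
\]
Multiply by $\|f_p\|_2^4$, integrate over these $p$, and use (b) and
Lemma~\ref{lem:local}(ii). Convolution with $\Gamma$ moves $u$ by
$\lesssim L^{11}/s\lesssim L^{-12}$. After enlarging $K$, we conclude that
\begin{equation}\label{eq:lower}
  \mu_f(2\cB\cap\{u\in\cZ\})\gtrsim s^2U^{-2}L^{-6}\approx L^{-32}
\end{equation}
for every good frame.

\emph{Summing over frames.}
If $(u,\xi)\in2\cB$, then $u\lesssim L^{34}$ and
$a_1/c_1+\xi/u\lesssim L^{12}/|u|$. The fractions $a_1/c_1$ are $L^{-22}$-separated,
and there are $\lesssim L^{22}$ of them. So $(u,\xi)$ lies in $2\cB$ for
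$\lesssim L^{34}/(1+|u|)$ good frames.

Under $\mu_f$, the coordinate $u$ has density
$\int|f(t+u)f(t)|^2dt\le\|f\|_\infty^2$. By~\eqref{eq:flat}, which came from
Deligne's bound, this is $\lesssim L^{-36}$. Also $\cZ$ meets each unit interval
in measure $\lesssim L^{-9}$. Summing~\eqref{eq:lower} over the good frames gives
\[
  L^{-10}=L^{22}\cdot L^{-32}
  \lesssim L^{34}\cdot L^{-36}\int_{\cZ\cap[-X,X]}\frac{du}{1+|u|}
  \lesssim L^{-11}.
\]
This is impossible, since $L=X^{1/96}$. So~\eqref{eq:bad} holds along no sequence,
and the theorem is proved.
\end{proof}

\subsection{Proofs of Main Results}\label{sec:proofs}

Now let $X$ be any large real number, and put $C=\lceil(5X)^{1/8}\rceil$. Take
$\delta=\min(\delta_0,1)/24$, and let $X^{1/4-\delta}\le H\le X$. Define
\[
  \mathcal S(x)=\max_{J\subset[x-H,x+2H]}\ \sup_\alpha
  \Big|\sum_{n\in J}\lambda(n)e(n\alpha)\Big|.
\]

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
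Cut $J$ at the multiples of $C^2$. Each window meets $[x-H,x+2H]$ for a set of $x$
of measure $O(H+C^2)$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:maximal}
  \int_{-X}^{2X}\mathcal S(x)\,dx\ll(H+C^2)\,\Sigma(C)\ll X^{1-2\delta}H,
\end{equation}
which contains the theorem.
\end{proof}

The last deduction is the standard one, as in~\cite{MRT20}.

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
We have $\mathcal T(X,H)=H^{-1}\int_{-H}^X\mathcal T_x\,dx$, where $\mathcal T_x$ is
the part of the sum with $x<n\le x+H$. Let $S_i(\alpha)=\sum g_i(n)e(n\alpha)$,
summed over $(x,x+H]\cap[1,X]$ for $i=2$ and over $[x-H,x+2H]$ for $i=1,3$. Then
\[
  \mathcal T_x=\int_0^1\sum_{1\le h\le H}e(h\vartheta)
  \int_0^1S_1(\alpha+\vartheta)S_2(-2\alpha-\vartheta)S_3(\alpha)\,
  d\alpha\,d\vartheta.
\]
Bound a factor with $g_i=\lambda$ by $\mathcal S(x)$, and the other two by
Cauchy--Schwarz and Parseval. The sum over $h$ has $L^1$-norm $O(\log X)$. So
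$\mathcal T_x\ll X^\delta H\,\mathcal S(x)$, and the theorem follows
from~\eqref{eq:maximal}.
\end{proof}

\end{document}
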